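# Online Submodular Maximization with Cancellations: Beating 0.3178 under a Cardinality Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elements arrive one at a time, and an algorithm may hold at most $k$ of them. It can cancel a held element for free, but it cannot recover an element it has let go. The goal is to maximize a monotone submodular function. The best previously known competitive ratio tends to $0.3178$ as $k$ grows (Chan et al., 2017). That ratio is optimal among deterministic algorithms that accept an element only when the objective increases.

We give a randomized polynomial-time algorithm that is $0.3764$-competitive for every $k$. It cancels the lowest weights first, as do Ekbatani, Feng and Niazadeh, and keeps a separate dual solution at each weight level. We also prove that no randomized algorithm is $0.4995$-competitive for all $k$, even with unlimited time and memory. The optimal ratio therefore lies strictly between the previous guarantee and the ratio $1/2$ of streaming algorithms. Its exact value remains open.

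## 1. Introduction

Many selection problems combine a small budget, diminishing returns and decisions made on the spot. A publisher with $k$ banner slots, for example, wants its campaigns to reach as many distinct users as possible. It can cancel a campaign to make room for a better one, but a rejected advertiser does not return. Buchbinder, Feldman and Schwartz (2015) formalized this setting as *online submodular maximization with preemption*.

**Problem statement & model.** The algorithm holds at most $k$ elements. It accepts or rejects each arriving element, and it may cancel held elements. Rejections and cancellations are permanent. The objective is monotone and submodular.

Buchbinder et al. gave a $1/4$-competitive algorithm. They also showed that deterministic algorithms cannot beat $1/2$ and that randomized algorithms cannot beat $3/4$. Chan, Huang, Jiang, Kang and Tang (2017) improved the guarantee to $0.2959$ for all $k$ and to $0.3178$ as $k\to\infty$. They proved the latter optimal among deterministic algorithms whose every acceptance strictly increases the objective. To our knowledge, no better ratio has been obtained since, even with randomization.

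Streaming results suggest two candidates for the true answer. Under a general matroid constraint, one pass achieves $0.3178$ (Feldman et al., 2026), and small-memory algorithms cannot beat $0.31857$ (arXiv:2612.11684). Under a cardinality constraint, the streaming threshold is $1/2$ (Badanidiyuru et al., 2014; Feldman et al., 2023). The streaming algorithms that approach it keep several candidate solutions, whereas an online algorithm has only one. This leads to two questions.

> *(i) Can an online algorithm beat $0.3178$ under a cardinality constraint?*
>
> *(ii) Can it match the streaming ratio $1/2$?*

**Our main contributions.** The answers are yes and no, respectively.

**(i) A better algorithm.** We give a randomized algorithm that is $0.3764$-competitive for every $k$ (Theorem 1 and Corollary 2). It runs in polynomial time and can be implemented while storing at most $5k$ elements.

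**(ii) A separation from streaming.** No randomized algorithm is $0.4995$-competitive for all $k$ (Theorem 2). The margin below $1/2$ is small, and we have not optimized it.

**Our techniques.** Our approach resembles the treatment of cancellations by Ekbatani, Feng and Niazadeh (2022) in three respects:

- The state of a resource is a distribution over weight levels, and cancellations come from the lowest level.
- Performance is certified by a price in a linear program that never mentions cancellations.
- Scale invariance leads to an allocation density proportional to $1/w$. Its integral counterpart is the randomly shifted geometric grid of Ashwinkumar and Kleinberg (2009).

*One history per level.* A submodular objective gives an element no fixed weight. Measuring it against everything accepted so far makes the dual pay for every cancelled element, which leads to $0.3178$. We instead measure an element at level $w$ only against elements of level at least $w$. Each level then provides its own dual solution, free of the cancellations below it. A single level is essentially the threshold rule of Badanidiyuru et al. (2014).

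*Sharing the slots.* High levels may now duplicate the value of low levels and displace them. A geometric sum, as in Kazemi et al. (2019), bounds the slots that high levels use in terms of their value. We fill the remaining slots with a uniform sample of the next level, even when that level has far more than $k$ elements. If the high levels take many slots, they carry much value. If they take few, the sample does.

Appendix A discusses further related work.

## 2. Problem Formulation

**General model.** An instance consists of an integer $k\ge1$, an ordered finite ground set, and a monotone submodular function $f$ on that set. We assume $f(\emptyset)=0$, since subtracting a nonnegative constant only makes a ratio harder to achieve. Write $f(e\mid T)=f(T\cup\{e\})-f(T)$.

The algorithm knows $k$ and can query $f$ on sets of elements that have already arrived. When $e$ arrives, it replaces its current set $S$ by a subset of $S\cup\{e\}$ of size at most $k$. The instance is fixed before the algorithm makes its random choices.

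**Performance & benchmark.** Let $\mathrm{OPT}=\max_{|T|\le k}f(T)$.

**Definition 1.** An algorithm is *$\alpha$-competitive* if its final set satisfies $\mathbb E[f(S)]\ge\alpha\cdot\mathrm{OPT}$ on every instance.

**Allocation distribution: two quantile functions.** Our algorithm gives every arriving element a permanent *level* $\ell(e)\ge0$. For $w>0$, the *history* $C_w$ is the set of all arrived elements of level at least $w$, whether or not they are still held. We track
$$y(w)=\frac{|C_w|}{k},\qquad F(w)=f(C_w).$$
Both functions are nonincreasing in $w$. The first is the analogue of the allocation quantile function of Ekbatani et al. The second is needed because a count no longer determines a value.

## 3. Warm-Up: From One Price to a Price per Level

### 3.1 A linear program for the offline optimum

Consider the following program and its dual:
$$
\begin{aligned}
v=\max\Big\{\sum_T z_Tf(T)\ &:\ \sum_Tz_T=1,\quad \sum_Tz_T|T|\le k,\quad z\ge0\Big\},\\
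\min\Big\{\theta+\beta\ &:\ \theta+\beta\,|T|/k\ge f(T)\ \text{ for all }T,\quad \beta\ge0\Big\}.
\end{aligned}
$$
We have $v\ge \mathrm{OPT}$, and our guarantees hold against $v$.

Suppose that a set $C$ satisfies $k f(e\mid C)\le\beta$ for every element $e$. Submodularity and monotonicity give $f(T)\le f(C)+\beta|T|/k$ for every $T$. So $(f(C),\beta)$ is dual feasible, and
$$v\le f(C)+\beta. \tag{1}$$

### 3.2 What a single price gives

This subsection is motivation only. It treats the limit $k\to\infty$ informally and is not used in the proofs.

Let $A$ contain every element accepted so far, and give an arrival the weight $w=kf(e\mid A)$. Let $\bar y(w)$ be the fraction of slots holding weight at least $w$. Following Ekbatani et al., set the price
$$\beta=\int_0^\infty\tau\big(\lambda^{\bar y(w)}-1\big)\,dw .$$
Accept an element when $w\ge\beta$, and cancel the smallest held weight $w'$.

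Their calculation shows that $\beta$ grows at rate at most $\ln\lambda\,\big((1+\tau)w-\tau\lambda w'\big)$. Meanwhile $f(A)$ grows at rate $w$, and the held weight grows at rate $w-w'$. For $\tau=\frac{1+\ln\lambda}{(\lambda-1)\ln\lambda}$, the dual value $f(A)+\beta$ is therefore at most $\frac{\lambda(1+\ln\lambda)}{\lambda-1}$ times the held weight. The best $\lambda$ gives $3.146\ldots=1/0.3178\ldots$, the constant of Chan et al.

The term $f(A)$ includes the value of all cancelled elements. Giving each level its own history removes the cancellations at lower levels from that term. With a continuum of levels, however, the same value could be bought again at every slightly higher level. We therefore use a geometric grid. A randomly shifted grid of ratio $\rho$ has density $1/(w\ln\rho)$, and its levels are a factor $\rho$ apart in every realization.

## 4. A Primal-Dual Algorithm with One Price per Level

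### 4.1 Algorithm description

**Algorithm 1.** The parameters are $\rho\in[2,3]$ and $\eta\in[0,1)$. Let $G=\{\rho^{j+\eta}:j\in\mathbb Z\}$. When an element $e$ arrives:

1. Let $\ell(e)$ be the largest $w\in G$ with $k f(e\mid C_w)\ge w$, using the histories just before this arrival. If there is no such $w$, set $\ell(e)=0$ and reject $e$.
2. Otherwise, draw an independent uniform key for $e$ from $[0,1]$ and add $e$ to $S$.
3. If $|S|>k$, remove the element of $S$ with the lowest level, breaking ties by the lowest key.

The maximum in step 1 exists whenever some $w$ qualifies, because every such $w$ is at most $kf(\{e\})$. The sets $C_w$ take at most one more distinct value than there are levels in use. Each arrival therefore needs only polynomially many queries.

Two facts follow from the description. First, once $\eta$ is fixed, the levels do not depend on the keys. Second, $S$ always consists of the top $k$ elements of positive level, ordered by level and then by key, or of all of them if there are fewer than $k$.

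### 4.2 Competitive ratio via the scale-invariant grid

Put $r=\rho-1\in[1,2]$ and define
$$
\psi(u)=\begin{cases}
\psi_1(u):=1-\dfrac{(u+r-ru)^2}{4ru}, & r/\rho\le u\le 3r/\rho,\\[3mm]
\psi_2(u):=u-\rho+\dfrac{2r}{u}, & 3r/\rho\le u\le 2r.
\end{cases}
$$

**Theorem 1.** *Fix $\rho\in[2,3]$ and $\eta\in[0,1)$. Suppose that $w\in G$ and that $u=v/w-1$ lies in $[r/\rho,\,2r]$. Then the final set of Algorithm 1 satisfies*
$$\mathbb E[f(S)]\ge w\,\psi(u),$$
*where the expectation is over the keys.*

*Proof.* Unless stated otherwise, all histories are the final ones. For $z\in G$, let $L_z=C_z\setminus C_{\rho z}$ be the set of elements of level exactly $z$.

**[Step i] Every level gives a feasible dual solution.** Fix $z\in G$. If $e\notin C_z$, then the test of step 1 failed at $z$ when $e$ arrived. The history only grows, so $kf(e\mid C_z)<z$ still holds at the end. Elements of $C_z$ have marginal value zero. Inequality (1) gives
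$$F(z)\ge v-z\qquad\text{for all }z\in G. \tag{2}$$

**[Step ii] Counting the slots used by each level.** Write $F(z)$ as the sum of the marginal values of the elements of $C_z$ in arrival order. Every term is nonnegative, and each element of $L_z$ contributes at least $z/k$. Hence
$$\frac{|L_z|}{k}\le\frac{F(z)}{z}. \tag{3}$$
Summing (3) over the levels above $z$ gives
$$y(\rho z)\le\sum_{i\ge1}\frac{F(\rho^iz)}{\rho^iz}\le\frac{F(\rho z)}{rz}. \tag{4}$$

**[Step iii] Bounding the primal value.** Suppose that $y(\rho z)<1$. Then $S$ contains $C_{\rho z}$. It also contains a uniformly random subset of $L_z$ of size $\min\{|L_z|,\,k-|C_{\rho z}|\}$. So each element of $L_z$ is held with probability
$$p_z=\min\Big\{1,\ \frac{1-y(\rho z)}{|L_z|/k}\Big\},$$
where we set $p_z=1$ if $L_z$ is empty.

List $L_z$ as $e_1,e_2,\dots$, and let $d_i=f(e_i\mid C_{\rho z}\cup\{e_1,\dots,e_{i-1}\})$. Then $\sum_i d_i=F(z)-F(\rho z)$. Submodularity and monotonicity give $f(S)\ge F(\rho z)+\sum_{i:\,e_i\in S}d_i$. Taking expectations,
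$$\mathbb E[f(S)]\ge F(\rho z)+p_z\big(F(z)-F(\rho z)\big). \tag{5}$$

**[Step iv] Comparing the primal and dual values.** Consider the convex quadratic
$$Q(h)=h+\Big(1-\frac hr\Big)\Big(1-\frac hu\Big).$$
It is minimized at $h^*=(u+r-ru)/2$, and direct substitution gives
$$Q(h^*)=\psi_1(u),\qquad Q(u-r)=\psi_2(u).$$
Moreover, $u-r\ge h^*$ exactly when $u\ge3r/\rho$. It follows that the two branches of $\psi$ agree at $3r/\rho$, and that
$$Q(h)\ge\psi(u)\qquad\text{for all }h\ge u-r. \tag{6}$$

We also need
$$\psi(u)\le\min\{u,r\}. \tag{7}$$
The bound $\psi(u)\le u$ follows from (6) with $h=u$. For the other bound, note that $\psi_1\le1\le r$. The function $\psi_2$ is convex, is at most $1$ at $3r/\rho$, and equals $r$ at $2r$. This proves (7).

*Case I: $y(\rho w)\ge1$.* Let $z\ge\rho w$ be the largest grid point with $y(z)\ge1$, and put $s=y(\rho z)<1$. Then $|L_z|/k\ge1-s$, so $p_z=(1-s)k/|L_z|$.

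The right side of (5) is at least $F(\rho z)$, which is at least $rsz$ by (4). It is also at least $p_zF(z)$, which is at least $(1-s)z$ by (3). Therefore
$$\mathbb E[f(S)]\ge z\max\{rs,\,1-s\}\ge\frac{rz}{\rho}\ge rw\ge w\psi(u).$$

*Case II: $y(\rho w)<1$.* Put $V=F(w)/w$, $h=F(\rho w)/w$ and $s=y(\rho w)$. By (2) and (4),
$$V\ge u,\qquad h\ge u-r,\qquad s\le h/r.$$
Inequality (5) reads $\mathbb E[f(S)]/w\ge h+p_w(V-h)$.

If $p_w=1$, this is at least $V\ge u$. If $h\ge\min\{u,r\}$, it is at least $h$. In both situations (7) completes the proof.

Otherwise $p_w<1$ and $h<\min\{u,r\}$. By (3), we have $p_w\ge(1-s)/V$. Hence
$$\frac{\mathbb E[f(S)]}{w}\ \ge\ h+(1-s)\Big(1-\frac hV\Big)\ \ge\ h+\Big(1-\frac hr\Big)\Big(1-\frac hu\Big)\ =\ Q(h).$$
Now (6) gives the claim. ∎

We may assume $v>0$. The endpoints of the interval $[1+r/\rho,\ 1+2r)$ differ by a factor of exactly $\rho$. So exactly one grid point $w$ has $v/w$ in this interval, and Theorem 1 applies to it. The resulting ratio is $\psi(u)/(1+u)$.

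**Corollary 1 (fixed grid).** *For $\rho=7/3$ and any fixed $\eta$, Algorithm 1 is $1/3$-competitive for every $k$.*

*Proof.* Here $r=4/3$. On the second branch,
$$\psi_2(u)-\frac{1+u}{3}=\frac{2(u-2)^2}{3u}\ge0 .$$
The first branch is concave on $[4/7,\,12/7]$, so it suffices to check its endpoints. At the left endpoint, $\psi_1(4/7)=4/7>11/21$. At the right endpoint the two branches agree. ∎

**Corollary 2 (scale-invariant grid).** *For $\rho=\mathrm e=2.718\ldots$ and $\eta$ uniform on $[0,1)$, Algorithm 1 is $0.3764$-competitive for every $k$.*

*Proof.* For the grid point chosen above, $\ln(v/w)=\ln(1+u)$ is uniform on an interval of length $\ln\rho$. So $u$ has density $1/((1+u)\ln\rho)$ on $[r/\rho,\,2r]$. Averaging Theorem 1 over $\eta$ gives
$$\frac{\mathbb E[f(S)]}{v}\ \ge\ \frac1{\ln\rho}\int_{r/\rho}^{2r}\frac{\psi(u)}{(1+u)^2}\,du .$$
For $\rho=\mathrm e$, the right side exceeds $0.3764$. Appendix B.1 evaluates the integral. ∎

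**Remark 1 (acceptances can lower the objective).** An arrival may receive a high level even though the held elements of lower levels already cover its value. Accepting it can then decrease $f(S)$. The algorithm accepts it anyway, because the element keeps that value after the lower levels are cancelled. The impossibility result of Chan et al. does not allow such moves.

**Remark 2 (memory).** Two changes reduce the storage to at most $5k$ elements. Once $y(z)\ge1$, forget all levels below $z$ and ignore later arrivals that pass no test at a remaining level. Also ignore an arrival whose level already has $4k$ members.

Inequalities (3)–(5) still hold at every remaining level, and Case I uses nothing else. In Case II, no level at or above $w$ has been forgotten, and no level above $w$ is full. So $h\ge u-r$ still holds. If level $w$ is not full, then (2) gives $V\ge u$. If it is full, then (3) gives $V\ge4\ge u$. Theorem 1 is therefore unchanged.

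## 5. Limits on the Competitive Ratio

The hard instance combines two kinds of uncertainty. The algorithm does not know which of many identical-looking elements will turn out to be useful. It also does not know whether a more valuable phase is still to come.

**Theorem 2.** *Let $k=m^2$, where $m$ is a sufficiently large multiple of $16$. No randomized algorithm is $0.4995$-competitive for this $k$, even for weighted coverage functions and with unlimited time and memory.*

Throughout this section, asymptotic notation refers to $m\to\infty$.

### 5.1 A block that forces the ratio 1/2

The following is a stationary variant of the coverage construction of Feldman et al. (2023).

**Example 1 (a block with $n$ stages).** Stage $i\in\{1,\dots,n\}$ presents $N=k^3$ elements $(i,t)$. One index $t_i$ is chosen independently and uniformly at random, and $(i,t_i)$ is called *secret*.

There are $P=n-m+1$ disjoint *pools*, each a finite probability space of measure $1$. Pool $j$ is active in stages $j,\dots,j+m-1$. It carries mutually independent events $E_{j,i,t}$, one for each element of these stages, with
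$$\Pr[E_{j,i,t}]=\frac1{m-(i-j)} .$$
Let $R_{j,i}$ be the set of points of pool $j$ that lie in no event $E_{j,i',t_{i'}}$ with $j\le i'<i$. In every active pool $j$, element $(i,t)$ covers $R_{j,i}\cap E_{j,i,t}$. The value of a set of elements is the total measure it covers.

Each element covers measure $1/m$ in each active pool, so its value is at most $1$. The sets
$$D_{j,a}=R_{j,j+a}\cap E_{j,\,j+a,\,t_{j+a}},\qquad a=0,\dots,m-1,$$
partition pool $j$ into parts of measure $1/m$. The $n$ secret elements together therefore have value $P$.

The *tail* of the block is the union of the parts $D_{j,a}$ with $a\ge15m/16$. It has measure $P/16$. Give every point an independent uniform color from $\{1,\dots,k/64\}$. The *tail element* of a color covers the tail points of that color.

**Lemma 1.** *Suppose that a set contains no secret element, $X$ other stage elements, and a fraction $\varphi$ of the tail elements. Then its value is at most*
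$$P(1-\mu-\sigma)+\sigma X,$$
*where, uniformly in $\varphi$,*
$$\mu=\frac12-\frac{\varphi}{512}+o(1),\qquad \sigma=\frac14-\kappa\varphi+o(1),\qquad \kappa=\frac{\ln16+1/2}{512}<0.0064 .$$

The proof is in Appendix B.2. For $\varphi=0$, the bound is $(1/4+o(1))(P+X)$. In particular, $n$ non-secret elements obtain only about half the value of the $n$ secret ones.

### 5.2 Two continuations

**Example 2.** First present a block with $k$ stages, followed by its $k/64$ tail elements. Call this sequence the *prefix*.

- In **scenario A**, the input ends after the prefix.
- In **scenario B**, the prefix is followed by a fresh block with $63k/64$ stages on disjoint pools. All its measures are multiplied by $4$, and its tail elements are not presented.

Tail elements waste slots in scenario A, because the first block's elements already cover most of the tail. They are needed in scenario B, where those elements are no longer worth holding.

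*Proof of Theorem 2.* Consider an $\alpha$-competitive algorithm.

Until a stage ends, all oracle answers are independent of that stage's secret index. So the algorithm holds the secret element at the end of the stage with probability at most $k/N$. If it does not hold that element then, it never will. There are fewer than $2k$ stages, so some secret element survives its stage with probability at most $2/k$. The total measure is at most $5k$, so this event adds only $O(1)$ to the expected value. The bounds below apply outside this event.

Let $\varphi$ be the fraction of tail elements held at the end of the prefix. Its distribution is the same in both scenarios. Put $\bar\varphi=\mathbb E[\varphi]$.

*Scenario A.* The secret elements give $\mathrm{OPT}\ge k-m+1$. The algorithm holds at most $k(1-\varphi/64)$ stage elements. Since $P\le k$, Lemma 1 bounds its value by
$$k\Big(1-\mu-\frac{\sigma\varphi}{64}\Big)\le k\Big(\frac12+\frac{\varphi}{512}-\frac{\varphi}{256}+\frac{\kappa\varphi}{64}+o(1)\Big)\le k\Big(\frac12-\frac{\varphi}{540}+o(1)\Big).$$
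Taking expectations gives
$$\alpha\le\frac12-\frac{\bar\varphi}{540}+o(1). \tag{8}$$

*Scenario B.* The tail elements and the secret elements of the second block form a set of size $k$. Its value is $k/16+4\cdot63k/64-O(m)$, so $\mathrm{OPT}\ge4k-o(k)$.

Suppose the algorithm ends with $X$ stage elements of the first block, $X'$ stage elements of the second block, and $Z$ tail elements. Then $X+X'+Z\le k$ and $Z\le\varphi k/64$. Each stage element of the first block has value at most $1$, and each tail element has value at most $4$. Applying Lemma 1 to the second block, with no tail elements, bounds the total value by
$$X+4Z+\Big(\frac{63k}{64}+X'\Big)+o(k)\ \le\ \frac{127+3\varphi}{64}\,k+o(k).$$
Taking expectations gives
$$\alpha\le\frac12-\frac{1-3\bar\varphi}{256}+o(1). \tag{9}$$

Write $\delta=1/2-\alpha$. Inequalities (8) and (9) say that $540\,\delta\ge\bar\varphi-o(1)$ and $256\,\delta\ge1-3\bar\varphi-o(1)$. Adding three times the first to the second gives $1876\,\delta\ge1-o(1)$. Since $1/1876>0.0005$, we have $\alpha<0.4995$ for large $m$. ∎

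## 6. Conclusion and Future Directions

For online monotone submodular maximization with free cancellations and a cardinality constraint, the optimal randomized ratio lies between $0.3764$ and $0.4995$. This rules out both values suggested by the streaming literature.

**Future directions.** The main open problem is to determine the exact ratio. We also do not know whether a deterministic algorithm can beat $0.3178$. Inequality (5) relies on the input being independent of the keys, so our analysis does not extend to that case. Finally, it is natural to ask whether separate histories still help when cancellations carry a cost.

## Appendix A. Further Related Work

*Cancellations with additive values.* The buyback problem goes back to Babaioff et al. (2009). Devanur et al. (2016) used dual prices that integrate a function of allocation quantiles for matching with free disposal. Ekbatani et al. extended this approach to costly cancellations.

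*Submodular objectives.* The ratio $1/4$ was also obtained by Saha and Getoor (2009) for coverage functions and by Chakrabarti and Kale (2014) for matroid constraints. The sampling argument behind (5) is standard; see Feige et al. (2011).

*Bounded recourse.* Consistent submodular maximization (Dütting et al., 2024) limits the number of changes per arrival but allows discarded elements to return. Algorithms that use this freedom are not feasible in our model.

## Appendix B. Missing Proofs

### B.1 The integral in Corollary 2

Expanding the first branch gives
$$\psi_1(u)=\frac\rho2-\frac r{4u}-\frac{(r-1)^2}{4r}\,u .$$
Let $J_0$, $J_+$ and $J_-$ denote the integrals of $\frac1{(1+u)^2}$, $\frac u{(1+u)^2}$ and $\frac1{u(1+u)^2}$. Their antiderivatives are, respectively,
$$-\frac1{1+u},\qquad \ln(1+u)+\frac1{1+u},\qquad \ln\frac u{1+u}+\frac1{1+u}.$$
For $\rho=\mathrm e$, they take the following values, rounded to six decimals.

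| Interval | $J_0$ | $J_+$ | $J_-$ |
|---|---|---|---|
| $[r/\rho,\ 3r/\rho]$ | 0.267439 | 0.306136 | 0.257598 |
| $[3r/\rho,\ 2r]$ | 0.119861 | 0.306564 | 0.048249 |

The first interval contributes
$$\frac\rho2J_0-\frac r4J_--\frac{(r-1)^2}{4r}J_+>0.229848 .$$
The second contributes
$$J_+-\rho J_0+2rJ_->0.146554 .$$
The sum exceeds $0.3764$, and $\ln\rho=1$. ∎

### B.2 Proof of Lemma 1

Let $x_i$ be the number of chosen elements from stage $i$. For $0\le l,a\le m-2$, put
$$\gamma_l=\ln\frac{m-l}{m-l-1},\qquad A_a=\frac{m-a-1}{m}.$$
Then $\sum_{l\le a}\gamma_l=\ln(1/A_a)$. Let $\omega_a=1-\varphi$ if $a\ge15m/16$, and let $\omega_a=1$ otherwise.

A point of $D_{j,a}$ cannot be covered by a stage later than $j+a$. For $l\le a$, each non-secret element of stage $j+l$ misses it independently with probability $\exp(-\gamma_l)$. Its color is independent of these events. So the uncovered measure of $D_{j,a}$ is
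$$\frac{\omega_a}{m}\exp\Big(-\sum_{l\le a}\gamma_lx_{j+l}\Big)\ \ge\ \frac{\omega_aA_a}{m}\Big(1+\ln\frac1{A_a}-\sum_{l\le a}\gamma_lx_{j+l}\Big).$$
The inequality is the tangent bound for the exponential at $x\equiv1$. For the last part of each pool, we bound the uncovered measure below by zero.

Define
$$\mu=\frac1m\sum_{a=0}^{m-2}\omega_aA_a,\qquad \sigma=\frac1m\sum_{a=0}^{m-2}\omega_aA_a\ln\frac1{A_a},$$
and sum the inequality over all $j$ and $a$. The constant terms add up to $P(\mu+\sigma)$. For a fixed stage $i$, each offset $l$ corresponds to at most one pool, namely $j=i-l$. The total coefficient of $-x_i$ is therefore at most
$$\frac1m\sum_{a=0}^{m-2}\omega_aA_a\sum_{l\le a}\gamma_l=\sigma .$$
So the uncovered measure is at least $P(\mu+\sigma)-\sigma X$. Subtracting it from the total measure $P$ gives the stated bound.

Finally, $\mu$ and $\sigma$ are affine in $\varphi$, with coefficients that are Riemann sums. Their limits follow from
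$$\int_0^1A\,dA=\frac12,\quad \int_0^{1/16}A\,dA=\frac1{512},\quad \int_0^1A\ln\frac1A\,dA=\frac14,\quad \int_0^{1/16}A\ln\frac1A\,dA=\kappa . \qquad ∎$$
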